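\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\begin{document}

\title[Can a Kerr-Taub-NUT black hole absorb a field?]{Can a Kerr-Taub-NUT black hole absorb a field without exposing a singularity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attempts to overspin a Kerr-Taub-NUT black hole assume that it absorbs a field and settles down with new parameters. Their outcome depends on the rule chosen for these parameters. We show that, whatever the rule, such a transition makes the Misner strings singular. First, if the metric stays continuous on the strings, uniformly in time, then the mass, spin and NUT charge cannot change. This holds with full backreaction and without energy conditions, so in this case neither scalar nor neutrino fields can destroy the horizon. Second, we drop all conditions at the strings and consider any linear perturbation that settles down to a Kerr-Taub-NUT metric. If it changes a parameter, or deposits nonzero energy or angular momentum, then the time integral of its gauge invariant curvature diverges at least as the inverse square of the distance to the strings. The exponent is sharp. The divergence lies outside the horizon, and it requires neither near extremality nor a special range of frequencies.
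\end{abstract}

\section{Introduction}
The Kerr-Taub-NUT (KTN) solution of Demia\'nski and Newman~\cite{dem} adds a gravitomagnetic charge $\ell$ to the mass $M$ and rotation parameter $a$ of the Kerr black hole. With signature $(-+++)$ and $G=c=1$, it reads
\begin{equation}
\fl g=-\frac{\Delta}{\Sigma}(dt-A\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\left[(\Sigma+aA)\,d\phi-a\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\label{metric}
\end{equation}
where
\begin{equation}
\fl \Sigma=r^2+(\ell+a\cos\theta)^2,\quad \Delta=r^2-2Mr+a^2-\ell^2,\quad A=a\sin^2\theta-2\ell\cos\theta .
\end{equation}
We take $M>0$, $\ell\neq0$ and $M^2+\ell^2\geq a^2$, so that there is a horizon at $r_+=M+\sqrt{M^2+\ell^2-a^2}$.

The half axes $\theta=0,\pi$ are the Misner strings. Misner removed them by making $t$ periodic~\cite{misner}. A periodic time has no early and late stages, so a scattering experiment requires Bonnor's interpretation~\cite{bonnor}, in which $t$ runs over the real line and the strings are kept. We adopt it throughout. In the stationary solution the strings are mild defects on which the curvature is finite. In the Taub-NUT case they are known to be transparent to geodesics~\cite{clement}.

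There are several indications that NUT charge restricts time dependence. Ramaswamy and Sen related it to a twisted, acausal structure of null infinity~\cite{rs}, and Ashtekar and Sen showed that it cannot be radiated away~\cite{as}. Holzegel argued that Taub-NUT space is linearly unstable~\cite{holzegel}. Test fields on the KTN background obey a separable master equation~\cite{bini}, whose solutions have fractional, frequency dependent powers at the strings~\cite{david}. These works do not determine whether the mass and spin can change by absorption.

That question underlies all tests of weak cosmic censorship~\cite{penrose} in this spacetime. Following Wald~\cite{wald}, one sends matter into a black hole and checks whether the final parameters allow a horizon. For Kerr-Newman black holes and matter obeying the null energy condition, the horizon survives at first order in the extremal case~\cite{natario}, and at second order in the nearly extremal case~\cite{sw}. For KTN black holes, D\"uzta\c{s} found that scalar fields in a narrow band of frequencies, and neutrino fields in a wide one, produce a naked singularity from an extremal or nearly extremal hole~\cite{duztas}. Later studies reached different conclusions~\cite{yang,yang2,duztas2}.

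Here we examine the transition itself, without postulating how the parameters respond. Theorem~\ref{t1} is exact, and shows that regular strings forbid any change of the parameters. Theorem~\ref{t2} is linear, and gives a gauge invariant lower bound on the curvature that appears at the strings when the parameters change or matter is absorbed. Both hold for every spin and every kind of matter. We then apply them to scalar fields, neutrino fields and extremal black holes.

\section{Can Test Fields Change The Black Hole?}
Let the hole absorb energy $E$ and angular momentum $L$. In~\cite{duztas} the final state is defined by
\begin{equation}
\delta M=E,\qquad \delta(Ma)=L,\qquad \delta\ell=0 .
\label{rule}
\end{equation}
Yang {\it et al}.~\cite{yang} appeal to thermodynamics instead. They identify the angular momentum with $a(M+\ell^2/r_+)$ and keep $\ell^3/r_+$ fixed. With this rule they find that scalar fields cannot overspin the hole, although particles can overspin a nearly extremal one. The charged case is treated in~\cite{yang2}. More recently, D\"uzta\c{s} combined (\ref{rule}) with the Sorce-Wald inequality~\cite{duztas2}. He found that it restores the horizon for nearly extremal holes of small NUT charge under the null energy condition, while the destruction by neutrinos remains. None of these calculations checks what the transition does to the strings.

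We start with the geometry of the northern string. Define
\begin{equation}
\fl p=2\ell,\quad b=a+\ell,\quad \tau=t+p\phi,\quad S=r^2+b^2,\quad B=A+2\ell=b\theta^2+O(\theta^4).
\end{equation}
The metric (\ref{metric}) has the orthonormal coframe
\begin{eqnarray}
e^0=\sqrt{\Delta/\Sigma}\,(d\tau-B\,d\phi),\qquad & e^1=\sqrt{\Sigma/\Delta}\,dr,\nonumber\\
e^2=\sqrt{\Sigma}\,d\theta, & e^3=\frac{\sin\theta}{\sqrt\Sigma}(S\,d\phi-a\,d\tau).
\label{frame}
\end{eqnarray}
Since $S-\Sigma=aB$, the metric is smooth at $\theta=0$ in the local coordinates $(\tau,r,x,y)$, where $x+\rmi y=\sin\theta\,\rme^{\rmi\phi}$. Rotations about the string are generated by $\eta=\partial_\phi-p\,\partial_t$. The defect is global: a closed circuit in $\phi$ at fixed $t$ advances $\tau$ by $2\pi p$. The metric induced on the string is
\begin{equation}
\gamma=-f\,d\tau^2+\frac{dr^2}{f},\qquad f=\frac{\Delta}{S}=1-2\,{\rm Re}\,\frac{M+\rmi\ell}{r+\rmi b}.
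\label{sheet}
\end{equation}
The southern string follows from $\theta\to\pi-\theta$, $\ell\to-\ell$. It has $p=-2\ell$ and $b=a-\ell$. Thus $p\neq0$ on both strings, and $b\neq0$ on at least one. In the case $a>|\ell|$ studied in~\cite{duztas}, $b\neq0$ on both.

Fix a compact interval $I$ of positive length in $r>r_+$. Let $\tilde g$ be any time dependent metric defined near the string for $r\in I$. It need not be close to $g$ or satisfy a field equation. We say that the string \emph{stays regular} if there are functions $\tilde\gamma_{\mu\nu}(\tau,r)$, with $\mu,\nu\in\{t,r\}$, such that
\begin{equation}
\tilde g_{\mu\nu}(t,r,\theta,\phi)-\tilde\gamma_{\mu\nu}(t+p\phi,r)\to0\qquad(\theta\to0)
\label{regular}
\end{equation}
uniformly for $t\in\mathbb R$ and $0\leq\phi\leq2\pi$. This expresses the continuity of three metric components at $x=y=0$, uniformly in time. It holds, for example, if their transverse derivatives $\partial_\theta\tilde g_{\mu\nu}$ and $\theta^{-1}\eta(\tilde g_{\mu\nu})$ are $O(\theta^{\sigma-1})$ for some $\sigma>0$. The other components are unrestricted.

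Suppose that, at each point off the string, $\tilde g$ tends to $g$ as $t\to-\infty$ and to a metric $g^+$ as $t\to+\infty$. We say that the final state is KTN, with parameters $(\hat M,\hat a,\hat\ell)$ and $\hat M>0$, if the metric that $g^+$ induces on the string is locally isometric to that of a string of this KTN solution. Keeping $p$ fixed in (\ref{regular}) does not presuppose $\hat\ell=\ell$, since replacing $t$ by $(\hat\ell/\ell)t$ in the new solution restores the old value of $p$.

\begin{theorem}\label{t1}
If a string stays regular along $I$, its induced metric equals $\gamma$ at all times. If the final state is KTN, then $\hat M=M$ and $\hat a^2-\hat\ell^2=a^2-\ell^2$, so the horizon radius is unchanged. If also $b\neq0$, then $|\hat a|=|a|$ and $|\hat\ell|=|\ell|$.
\end{theorem}

\noindent{\it Proof.} The first step is Misner's periodicity argument~\cite{misner}, applied on the string alone. The values $\phi=0$ and $\phi=2\pi$ label the same point, so (\ref{regular}) gives
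\begin{equation}
\tilde\gamma(\tau+2\pi p,r)=\tilde\gamma(\tau,r).
\end{equation}
Uniformity allows us to interchange the limits $\theta\to0$ and $t\to-\infty$, so $\tilde\gamma\to\gamma$ as $\tau\to-\infty$. A periodic function with a limit is constant. Hence $\tilde\gamma=\gamma$. The same interchange at late times shows that $g^+$ induces $\gamma$.

It remains to recover the parameters from $\gamma$. Its Gauss curvature $-f''/2$ is a nonconstant rational function. A local Killing field must be tangent to the level curves of this function, so it is a constant multiple of $\partial_\tau$. An isometry to the final string therefore sends $\partial_\tau$ to $\kappa\partial_{\hat\tau}$ with $\kappa$ constant. Comparing the norms of these vectors, and their contractions with the area forms, we find
\begin{equation}
f(r)=\kappa^2\hat f(\hat r),\qquad \hat r=\pm r/\kappa+r_* ,
\end{equation}
with $r_*$ constant. This is an identity between rational functions. The limit $r\to\infty$ gives $\kappa^2=1$. The poles of $f$ and $\hat f$ are at $\pm\rmi b$ and $\pm\rmi\hat b$, so $r_*=0$ and $\hat b^2=b^2$. The coefficient of $1/r$, together with $M,\hat M>0$, gives $\hat r=r$. Thus $\hat\Delta=(r^2+\hat b^2)\hat f=\Delta$. If $b\neq0$, the values of $(a+\ell)^2$ and $a^2-\ell^2$ determine $(a,\ell)$ up to an overall sign. \hfill$\square$

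\subsection{Curvature on the strings}
Theorem~\ref{t1} leaves open whether the loss of regularity is merely a feature of the coordinates. We now remove all conditions at the strings and work to first order, as test field experiments do.

Let $h$ be a smooth metric perturbation on $r\in I$, $0<\theta<\pi$. We say that $h$ \emph{settles down} if, in some gauge,
\begin{equation}
\fl h\to0\quad(t\to-\infty),\qquad h\to\delta M\,\partial_Mg+\delta a\,\partial_ag+\delta\ell\,\partial_\ell g\quad(t\to+\infty),
\label{settle}
\end{equation}
together with first derivatives, uniformly on compact sets of $(r,\theta,\phi)$. The gauge may be arbitrarily singular at the strings. It may also be chosen separately at early and late times, since two gauge vectors can be joined by a cutoff.

The null vectors $(e_0\pm e_1)/\sqrt2$ are principal. Complete them to a tetrad with $(e_2\pm\rmi e_3)/\sqrt2$. Let $K$ range over the first order Weyl scalars $\Psi_0$ and $\Psi_4$ and the frame components of the first order Ricci tensor $\delta R_{ab}$. These quantities are independent of the gauge and of first order changes of frame~\cite{stewart}. Define
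\begin{eqnarray}
\langle K\rangle=\frac1{2\pi}\int_{-T}^{T}dt\int_0^{2\pi}d\phi\;K,\nonumber\\
\mathcal J(\theta)=\liminf_{T\to\infty}\ \max_{K,\;r\in I}\Big(|\langle K\rangle(r,\theta)|+|\langle K\rangle(r,\pi-\theta)|\Big).
\label{impulse}
\end{eqnarray}
The value $\mathcal J=\infty$ is allowed. Integrated curvature measures a tidal impulse, that is, a relative velocity imparted per unit separation.

Let $\delta T_{ab}=\delta G_{ab}/8\pi$ be the source of $h$, and fix $r_0\in I$. The energy and angular momentum that flow inwards through the band $\theta\leq\theta'\leq\pi-\theta$ at $r=r_0$ are
\begin{equation}
\fl (E_\theta,L_\theta)=\lim_{T\to\infty}\int_{-T}^Tdt\int_\theta^{\pi-\theta}d\theta'\int_0^{2\pi}d\phi\;\sqrt{-g}\,\left(\delta T^r{}_t,\,-\delta T^r{}_\phi\right).
\label{flux}
\end{equation}
For a field with integrable flux they tend to $E$ and $L$ as $\theta\to0$.

\begin{theorem}\label{t2}
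There are positive constants $\theta_0$ and $C_0$, depending only on $M,a,\ell$ and $I$, such that every perturbation that settles down satisfies
\begin{equation}
\mathcal J(\theta)\geq\frac{C_0}{\theta^2}\Big(|\delta M|+|\delta a|+|\delta\ell|+|E_\theta|+|L_\theta|\Big),\qquad0<\theta<\theta_0 .
\label{main}
\end{equation}
The last two terms are omitted if the limits (\ref{flux}) do not exist. Without these terms, the bound holds separately on each string with $b\neq0$.
\end{theorem}

The proof integrates the Codazzi equations over the cylinders of constant $r$ and $\theta$. Terms with a time derivative become differences between the final and initial states. Only two unknown functions remain, and they cannot cancel these differences.

\medskip\noindent{\it Step 1: choice of gauge.} The background and the frame are invariant under $\partial_\phi$, so we may replace $h$ by its average over $\phi$. Put
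\begin{equation}
\lambda=\delta\ell/\ell,\qquad \nu=|\delta M|+|\delta a|+|\delta\ell| ,
\end{equation}
and let $\Theta(t)$ be a smooth step function, equal to 0 for $t\leq0$ and to 1 for $t\geq1$. We make the gauge transformation generated by $\lambda\Theta(t)\,t\,\partial_t$. The final limit of $h$ becomes the variation $\dot g$ of a family of metrics of the form (\ref{frame}), with parameters $(\hat M,\hat a,\hat\ell)$ and with $d\tau$ replaced by $(\hat\ell/\ell)d\tau$. A dot will denote the variation along this family. Every member has smooth strings with the same $p$.

From now on Greek indices refer to the commuting vectors $\partial_\tau=\partial_t$ and $\partial_\eta\equiv\eta$, and $i,j,k$ refer to $r,\theta$. On functions independent of $\phi$ we have $\partial_\eta=-p\,\partial_t$. Therefore, if $Y$ is the first order part of a quantity built from the metric and its first derivatives, (\ref{settle}) gives
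\begin{equation}
\langle\partial_\alpha Y\rangle\simeq v_\alpha\dot Y,\qquad (v_\tau,v_\eta)=(1,-p).
\label{jump}
\end{equation}
The sign $\simeq$ allows an error that vanishes as $T\to\infty$, uniformly for $r\in I$ and for $\theta$ in compact subsets of $(0,\pi)$.

\medskip\noindent{\it Step 2: the Codazzi equations.} Write the perturbed metric as
\begin{equation}
G_{\alpha\beta}(dx^\alpha+u^\alpha_idx^i)(dx^\beta+u^\beta_jdx^j)+q_{ij}dx^idx^j ,
\end{equation}
where $x^\alpha=(\tau,\phi)$ and $u^\alpha_i$ is of first order. The vectors $n_i=\partial_i-u_i^\alpha\partial_\alpha$ are normal to the cylinders. To first order, define
\begin{eqnarray}
k_{i\alpha\beta}={\textstyle\frac12}(\mathcal L_{n_i}G)_{\alpha\beta},\qquad & s_{\alpha ij}={\textstyle\frac12}\partial_\alpha q_{ij},\nonumber\\
F_{\alpha ij}=G_{\alpha\beta}(\partial_iu^\beta_j-\partial_ju^\beta_i),\qquad & \omega_{\alpha ij}=s_{\alpha ij}+{\textstyle\frac12}F_{\alpha ij}.
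\end{eqnarray}
Koszul's formula gives
\begin{equation}
\fl \nabla_\alpha\partial_\beta\cdot n_i=-k_{i\alpha\beta},\qquad \nabla_\alpha n_i\cdot n_j=\omega_{\alpha ij}=-\nabla_{n_i}n_j\cdot\partial_\alpha .
\end{equation}
Let $D$, with Christoffel symbols $\Gamma^\gamma_{\alpha\beta}$, be the connection of $G$, acting on Greek indices. Let $\mathcal D$ be the connection of $q$, acting on Latin indices. The quantities $\Gamma$, $s$ and $F$ vanish in the background. With $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, we obtain to first order
\begin{eqnarray}
\fl \mathcal R_{\gamma i}\equiv R(\partial_\tau,\partial_\eta)\partial_\gamma\cdot n_i=D_\eta k_{i\tau\gamma}-D_\tau k_{i\eta\gamma}+\omega_{\tau i}{}^jk_{j\eta\gamma}-\omega_{\eta i}{}^jk_{j\tau\gamma},
\label{codazzi}\\
\fl R(n_i,n_k)n_j\cdot\partial_\alpha=\mathcal D_k\omega_{\alpha ij}-\mathcal D_i\omega_{\alpha kj}+k_{i\alpha}{}^\beta\omega_{\beta kj}-k_{k\alpha}{}^\beta\omega_{\beta ij}+k_{j\alpha}{}^\beta F_{\beta ik}.
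\end{eqnarray}
The traces of these two equations add up to the mixed Ricci components,
\begin{eqnarray}
\delta R_{\alpha i}&=&\frac{1}{2W}\mathcal D^j(WF_{\alpha ij})+D_\beta k_{i\alpha}{}^\beta-\partial_\alpha k_i+\mathcal D^js_{\alpha ij}-\partial_is_\alpha\nonumber\\
&&+k_js_{\alpha i}{}^j+k_{i\alpha}{}^\beta s_\beta-2k_{j\alpha}{}^\beta s_{\beta i}{}^j .
\label{ricci}
\end{eqnarray}
Here $k_i=G^{\alpha\beta}k_{i\alpha\beta}$ and $s_\alpha=q^{ij}s_{\alpha ij}$, and $W=\sqrt{-\det G}=\sqrt\Delta\sin\theta$ in the background.

Every term in (\ref{codazzi}) and (\ref{ricci}) is integrated by (\ref{jump}), except those containing $F$. We describe these by the two functions
\begin{equation}
c_\alpha(r,\theta)=\frac{\Delta\sin\theta}{\Sigma}\langle F_{\alpha r\theta}\rangle .
\end{equation}
They are time integrals of the twist scalars familiar from the circularity theorem~\cite{carter}. They depend on $T$, and we do not assume that they converge. Their contributions are
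\begin{eqnarray}
\fl \frac{c_\eta k_{r\tau\gamma}-c_\tau k_{r\eta\gamma}}{2\sin\theta}\ \ \mbox{to }\langle\mathcal R_{\gamma\theta}\rangle,\qquad
&\frac{c_\tau k_{\theta\eta\gamma}-c_\eta k_{\theta\tau\gamma}}{2\Delta\sin\theta}\ \ \mbox{to }\langle\mathcal R_{\gamma r}\rangle,\nonumber\\
\fl -\frac{\partial_rc_\alpha}{2\sin\theta}\ \ \mbox{to }\langle\delta R_{\alpha\theta}\rangle,
&\frac{\partial_\theta c_\alpha}{2\Delta\sin\theta}\ \ \mbox{to }\langle\delta R_{\alpha r}\rangle .
\label{cterms}
\end{eqnarray}

\medskip\noindent{\it Step 3: expansion at the string.} All constants below, including those in $O$ terms, depend only on the background and $I$. The coefficients of $g$ and $\dot g$ are even analytic functions of $\theta$, so their expansions may be differentiated. With $w=bf-a$, equation (\ref{frame}) gives
\begin{equation}
\fl G_{\tau\tau}=-f+O(\theta^2),\qquad G_{\tau\eta}=w\theta^2+O(\theta^4),\qquad G_{\eta\eta}=S\theta^2+O(\theta^4).
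\end{equation}
Hence $G^{\tau\tau}=-1/f+O(\theta^2)$, $G^{\tau\eta}=O(1)$ and $G^{\eta\eta}=1/(S\theta^2)+O(1)$. Also
\begin{eqnarray}
\fl k_{\theta\tau\tau}=O(\theta),\qquad k_{\theta\tau\eta}=w\theta+O(\theta^3),\qquad k_{\theta\eta\eta}=S\theta+O(\theta^3),\nonumber\\
\fl k_{r\tau\tau}=-f'/2+O(\theta^2),\qquad k_{r\tau\eta},\,k_{r\eta\eta}=O(\theta^2).
\end{eqnarray}
Each $\dot k_{i\alpha\beta}$ is of order $\nu$ times the same power of $\theta$. With $Z=-\dot f-2\lambda f$, the variations of the metric are
\begin{equation}
\fl \dot G_{\tau\tau}=Z+O(\nu\theta^2),\quad \dot G_{\tau\eta},\,\dot G_{\eta\eta}=O(\nu\theta^2),\quad \frac{\dot q_{rr}}{q_{rr}}=-\frac{\dot f}{f}+O(\nu\theta^2),\quad \dot q_{r\theta}=0 .
\end{equation}
From $\langle\Gamma^\gamma_{\alpha\beta}\rangle\simeq\frac12G^{\gamma\delta}(v_\alpha\dot G_{\beta\delta}+v_\beta\dot G_{\alpha\delta}-v_\delta\dot G_{\alpha\beta})$ we get
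\begin{equation}
\fl \langle\Gamma^\eta_{\tau\tau}\rangle\simeq\frac{pZ}{2S\theta^2}+O(\nu),\qquad \langle\Gamma^\tau_{\tau\eta}\rangle\simeq\frac{pZ}{2f}+O(\nu\theta^2),\qquad \langle\Gamma^\tau_{\eta\eta}\rangle\simeq O(\nu\theta^2).
\label{gamma}
\end{equation}
The other three symbols are $O(\nu)$.

We insert these in (\ref{codazzi}) and (\ref{cterms}), writing $N=\nu+|c_\tau|+|c_\eta|$. The term $\Gamma^\eta_{\tau\tau}k_{\theta\eta\eta}$ produces $Z$ in the first of the following results:
\begin{eqnarray}
\fl \langle\mathcal R_{\tau\theta}\rangle\simeq\frac{2pZ-f'c_\eta}{4\theta}+O(N\theta),\qquad &\langle\mathcal R_{\eta\theta}\rangle\simeq O(N\theta),\nonumber\\
\fl \langle\mathcal R_{\eta r}\rangle\simeq\frac{Sc_\tau-wc_\eta}{2\Delta}+O(N\theta^2),\qquad &\langle\mathcal R_{\tau r}\rangle\simeq O(N).
\label{fourR}
\end{eqnarray}

To pass to invariant quantities, choose the perturbed frame with $e_0,e_3$ tangent to the cylinders. In the background,
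\begin{equation}
\fl e_0=\frac{S\partial_\tau+a\partial_\eta}{\sqrt{\Delta\Sigma}},\qquad e_3=\frac{\partial_\eta+B\partial_\tau}{\sqrt\Sigma\sin\theta},\qquad e_0\wedge e_3=\frac{\partial_\tau\wedge\partial_\eta}{W}.
\end{equation}
Thus, to first order,
\begin{eqnarray}
\mathcal A\equiv R(e_0,e_3)e_0\cdot e_2=\frac{S\mathcal R_{\tau\theta}+a\mathcal R_{\eta\theta}}{\Delta\Sigma\sin\theta},\nonumber\\
\mathcal B\equiv R(e_0,e_3)e_3\cdot e_1=\frac{\mathcal R_{\eta r}+B\mathcal R_{\tau r}}{\Sigma\sin^2\theta}.
\end{eqnarray}
The tracelessness of the Weyl tensor gives $\Psi_0-\Psi_4=-2C_{0313}+2\rmi C_{0203}$. So $\mathcal A$ and $\mathcal B$ are constant linear combinations of the real and imaginary parts of $\Psi_0-\Psi_4$ and the frame components $\delta R_{23}$ and $\delta R_{01}$. By (\ref{fourR}),
\begin{eqnarray}
\theta^2\langle\mathcal A\rangle\simeq\frac{2pZ-f'c_\eta}{4\Delta}+O(N\theta^2),\label{eqA}\\
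\theta^2\langle\mathcal B\rangle\simeq\frac{Sc_\tau-wc_\eta}{2S\Delta}+O(N\theta^2).\label{eqB}
\end{eqnarray}

Next take $(\alpha,i)=(\eta,\theta)$ in (\ref{ricci}). We have $k_\theta=\cot\theta$ and
\begin{equation}
k_{\theta\eta}{}^\eta=\theta^{-1}+O(\theta),\qquad k_{\theta\tau}{}^\eta=O(\theta^{-1}),\qquad k_{\theta\alpha}{}^\tau=O(\theta).
\end{equation}
The leading terms of $k_\theta$ and $k_{\theta\eta}{}^\eta$ are the same for every member of the family, so they have no variation. Up to $O(\nu\theta)$, the terms of (\ref{ricci}) that do not contain $F$ contribute as follows.
\begin{itemize}
\item The divergence $D_\beta k_{\theta\eta}{}^\beta$ gives $\langle\Gamma^\tau_{\tau\eta}\rangle/\theta\simeq pZ/(2f\theta)$.
\item The three products of $k$ and $s$ give $\langle s_{\eta r}{}^r\rangle/\theta\simeq p\dot f/(2f\theta)$.
\item The remaining terms give nothing at this order, since each contains one $\theta$ derivative of an even function.
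\end{itemize}
The sum is $-p\lambda/\theta$. With (\ref{cterms}) we find
\begin{equation}
\partial_rc_\eta+2p\lambda\simeq-2\sin\theta\,\langle\delta R_{\eta\theta}\rangle+O(\nu\theta^2).
\label{eqr}
\end{equation}
For $i=r$, all $k_{r\alpha}{}^\beta$ are bounded. The only unbounded symbol, $\Gamma^\eta_{\tau\tau}$, multiplies $k_{r\eta}{}^\tau=O(\theta^2)$. The unbounded components of $k_\theta$ multiply $\langle s_{\beta r}{}^\theta\rangle\simeq0$. Hence
\begin{equation}
\partial_\theta c_\alpha\simeq2\Delta\sin\theta\,\langle\delta R_{\alpha r}\rangle+O(\nu).
\label{eqth}
\end{equation}
The same estimate holds in the southern hemisphere. Since $c_t=c_\tau$ and $c_\phi=c_\eta+pc_\tau$, equation (\ref{eqth}) holds for $\alpha=t,\phi$ on all of $0<\theta<\pi$.

\medskip\noindent{\it Step 4: the parameters.} Fix a small $\theta$ and a value of $T$. Let $\epsilon$ be $\theta^2$ times the maximum in (\ref{impulse}). We write $\|\cdot\|$ for the supremum on $I$, and $o(1)$ for terms that vanish as $T\to\infty$ at this $\theta$.

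Define the number $X$ by $c_\eta(r_0,\theta)=2p(X-\lambda r_0)$. The frame components of $\eta$ are $O(\theta)$, so integrating (\ref{eqr}) in $r$ gives
\begin{equation}
\|c_\eta-2p(X-\lambda r)\|\leq C\epsilon+C\nu\theta^2+o(1).
\label{ceta}
\end{equation}
For small $\theta$, equation (\ref{eqB}) then gives
\begin{equation}
\|c_\tau\|+\|c_\eta\|\leq C(\epsilon+\nu+|X|)+o(1).
\label{cbound}
\end{equation}
We substitute both estimates in (\ref{eqA}) and divide by $p\neq0$. The result is
\begin{equation}
\fl \|\Phi\|\leq C\epsilon+C\theta^2(\nu+|X|)+o(1),\qquad \Phi=\dot f+2\lambda f+(X-\lambda r)f' .
\label{phi}
\end{equation}

The function $\Phi$ is rational in $r$ and linear in $(\delta M,\delta a,\delta\ell,X)$. Suppose that $b\neq0$ and that $\Phi$ vanishes on $I$. Then it vanishes identically. Its limit at infinity is $2\lambda$, so $\delta\ell=0$, and (\ref{sheet}) gives
\begin{equation}
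\Phi=-2\,{\rm Re}\left[\frac{\delta M}{r+\rmi b}-\frac{(M+\rmi\ell)(X+\rmi\,\delta a)}{(r+\rmi b)^2}\right].
\label{poles}
\end{equation}
The poles at $r=\pm\rmi b$ are distinct, so $\delta M=\delta a=X=0$. Thus $\|\Phi\|$ is a norm on this four dimensional space, and $\nu+|X|\leq C\|\Phi\|$. For $\theta$ below some $\theta_0$, we can absorb the $\theta^2$ term in (\ref{phi}). Together with (\ref{cbound}), this yields
\begin{equation}
\nu+|X|+\|c_\tau\|+\|c_\eta\|\leq C\epsilon+o(1).
\label{allbound}
\end{equation}
Only the curvature near this one string has been used. Taking the lower limit in $T$ proves the last statement of the theorem.

\medskip\noindent{\it Step 5: the fluxes.} At least one string has $b\neq0$, so $\nu\leq C\epsilon+o(1)$. If the other has $b=0$, we use $|X|\,\|f'\|\leq\|\Phi\|+C\nu$ in (\ref{phi}) and obtain (\ref{allbound}) there too. So $c_t$ and $c_\phi$ are bounded by $C\epsilon+o(1)$ at both $\theta$ and $\pi-\theta$.

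Finally, $\Delta\sin\theta\,\delta R_{\alpha r}=8\pi\sqrt{-g}\,\delta T^r{}_\alpha$. Integrating (\ref{eqth}) across the band at $r=r_0$ gives
\begin{equation}
[c_t]_\theta^{\pi-\theta}\simeq8E_\theta+O(\nu),\qquad [c_\phi]_\theta^{\pi-\theta}\simeq-8L_\theta+O(\nu).
\end{equation}
Hence $\nu+|E_\theta|+|L_\theta|\leq C\epsilon+o(1)$. The lower limit in $T$ gives (\ref{main}). \hfill$\square$

\medskip
The exponent in (\ref{main}) is sharp. Take $h=\Theta(t)\dot g$. Every $K$ vanishes outside $0\leq t\leq1$, because $\dot g$ is a variation through vacuum metrics of type D. Within this interval $K=O(\theta^{-2})$, because $\dot g$ is smooth in $(\tau,r,x,y)$ and the $n$th derivatives of $t=\tau-p\phi$ are $O(\theta^{-n})$. Thus $\mathcal J=O(\theta^{-2})$. The NUT charge is also essential. On a Kerr background, $\Theta(t)\,\partial_Mg$ changes the mass and is smooth on the axis.

The proper distance to the string is $\rho\approx\sqrt S\,\theta$, so the tidal impulse grows at least as $\rho^{-2}$. Suppose the curvature obeys a bound $|K|\leq\chi(t)\,m(\theta)$ near both strings with $\chi$ integrable, as for a process of finite duration. If a parameter changes or the absorbed flux is nonzero, then $m(\theta)\geq{\rm const}\cdot\theta^{-2}$, so no such bound can keep the instantaneous curvature finite. The interval $I$ is arbitrary, and outgoing principal null geodesics run to infinity at constant $\theta$. The singular region therefore extends along the exterior axis and is visible to distant observers.

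\subsection{Scalar and neutrino fields}
One might suspect that the divergence is supplied by the test field itself. For scalar wave packets this is not so. A bounded mode proportional to $\rme^{-\rmi\omega t+\rmi m\phi}$ behaves as $\theta^{|m+2\ell\omega|}$ at the northern string and as $(\pi-\theta)^{|m-2\ell\omega|}$ at the southern one~\cite{david}. Take a smooth packet whose frequencies lie in a compact interval on which both exponents are at least $\mu>0$. By Plancherel's theorem, the time integral of its stress tensor is $O(\theta^{2\mu-2})$, which is $o(\theta^{-2})$. Suppose the packet deposits nonzero energy and its backreaction settles down. Then Theorem~\ref{t2} forces the divergence into $\Psi_0$ or $\Psi_4$.

As an example, consider the extremal experiment of~\cite{duztas}. It has $a=1.01M$, $\ell^2=0.0201M^2$ and $\omega\approx0.495\,m/M$, so the two exponents are about $0.86\,m$ and $1.14\,m$. For $m\geq2$ the stress tensor tends to zero on both strings. The Weyl impulse of any backreaction that settles down nevertheless diverges there.

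The proof also gives the form of the divergence. Let $\delta\ell=0$, let the Ricci impulse be $o(\theta^{-2})$, and let $\epsilon$ stay bounded. Equations (\ref{eqA}), (\ref{ceta}), (\ref{poles}) and (\ref{allbound}) then give
\begin{equation}
\theta^2\langle\mathcal A\rangle\simeq\frac{2\ell}{\Delta}\,{\rm Re}\left[\frac{\delta M}{r+\rmi b}-\frac{(M+\rmi\ell)(X+\rmi\,\delta a)}{(r+\rmi b)^2}\right],
\end{equation}
up to terms that vanish as $\theta\to0$. Apart from $\delta M$ and $\delta a$, the process enters only through the bounded number $X$. It cannot cancel the term $2\ell\,\delta M/r^3$, which dominates at large $r$.

Neutrino fields show no superradiance~\cite{bini}, and this is why (\ref{rule}) allows them to overspin the hole by a wide margin~\cite{duztas,duztas2}. Neither of our theorems uses an energy condition or a matter equation. If the strings stay regular, neutrinos cannot change the parameters at any order in the backreaction. If they change the parameters at first order, (\ref{main}) applies at every frequency, including those for which the final parameters still allow a horizon.

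\subsection{The extremal case}
For $a^2=M^2+\ell^2$ the angular velocity of the horizon is $1/(2a)$. Taking $a>0$, the null energy condition gives $L\leq2aE$. The rule (\ref{rule}) implies
\begin{equation}
\delta(M^2+\ell^2-a^2)=\frac2M\left[(M^2+a^2)E-aL\right],
\end{equation}
which tends to $-2\ell^2E/M$ as $L\to2aE$. This overspinning is of first order, so second order corrections cannot remove it for small $E$. The rule of~\cite{yang} gives no overspinning for the same incoming matter.

Our proofs take place outside the horizon and never use its surface gravity, so they apply at extremality without change. Both rules set $\delta M=E$. For $E\neq0$, neither describes a process with regular strings, and both lead to the divergence (\ref{main}). An extremal hole whose strings stay regular remains exactly extremal.

\section{Summary and conclusions}
Earlier tests of cosmic censorship in the KTN spacetime compared the parameters of two stationary solutions. They found a naked singularity only near extremality, for selected matter, and with a particular rule for the final state~\cite{duztas,yang,yang2,duztas2}. We have shown that the passage between the two solutions is itself obstructed.

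A regular Misner string has a metric that is periodic in time, and this metric determines the horizon radius. The two strings together determine all the parameters. Consequently no field can overspin the black hole while the strings stay regular, whatever its energy density and however large its backreaction. This covers neutrino fields, which the arguments based on the null energy condition do not reach.

With no assumption at the strings, a linear perturbation that changes a parameter or deposits energy or angular momentum has two possibilities. Either it fails to settle down to a KTN metric even away from the strings, or its integrated curvature diverges at least as $\rho^{-2}$ outside the horizon. This holds for every spin and every nonzero NUT charge. Overspinning is therefore not needed to expose a singularity, and preserving the inequality $a^2\leq M^2+\ell^2$ is not enough to avoid one.

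These results have definite limits. Theorem~\ref{t2} is a first order statement about curvature integrated over time. It gives a pointwise blow up rate only with additional control of the time dependence. We have not shown that the backreaction of a given field does settle down. Nor have we determined the fate of the horizon after the strings have become singular, which would require a model of their interior.

\end{document}
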